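# Wirsing's conjecture in large degree, outside a set of Hausdorff dimension zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koksma's exponent $w_n^*(\xi)$ measures the approximation of $\xi$ by algebraic numbers of degree at most $n$. Wirsing's conjecture, open for every $n\ge3$, asserts that $w_n^*(\xi)\ge n$ for all transcendental real $\xi$. We assume Vojta's height inequality, of which a proof was announced in December 2026. We deduce that every real number outside a set of Hausdorff dimension zero satisfies Wirsing's conjecture, with the exact exponent, in all but finitely many degrees. In these degrees the uniform exponent $\hat w_n(\xi)$ equals $n$, and the approximations can be taken of degree exactly $n$, or to be algebraic integers of degree $n+1$. The non-real numbers whose uniform exponent is exceptional in infinitely many degrees form a set of dimension exactly one. The lower bound comes from the circles on which Bugeaud and Evertse found unusually well approximable algebraic numbers.

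## 1. Introduction

By Dirichlet's theorem, every irrational real number can be approximated by rationals with at least the exponent that holds for almost all numbers. Whether the same is true of approximation by algebraic numbers of bounded degree is one of the oldest open questions in the subject. When such a statement cannot be proved for all numbers, one tries to show that the exceptions are very rare. A model is the theorem of Einsiedler, Katok and Lindenstrauss [12] that the exceptions to Littlewood's conjecture have Hausdorff dimension zero.

The height $H(P)$ of a polynomial is the largest modulus of its coefficients, and the height $H(\alpha)$ of an algebraic number is that of its minimal polynomial over $\mathbb Z$. For $\xi\in\mathbb C$ and $n\ge1$ we use the following exponents (see [4, 6]).

- $w_n(\xi)$ is the supremum of the $w$ such that $0<|P(\xi)|\le H(P)^{-w}$ for infinitely many $P\in\mathbb Z[X]$ of degree at most $n$.
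- $w_n^*(\xi)$ is the supremum of the $w$ such that $0<|\xi-\alpha|\le H(\alpha)^{-w-1}$ for infinitely many algebraic $\alpha$ of degree at most $n$.
- $\hat w_n(\xi)$ is the supremum of the $w$ such that, for all large $H$, some $P\in\mathbb Z[X]$ of degree at most $n$ satisfies $H(P)\le H$ and $0<|P(\xi)|\le H^{-w}$.

By Sprindžuk's theorem [25], all three are equal to $n$ for almost all real numbers and to $(n-1)/2$ for almost all complex numbers. Schmidt [23] obtained the value $n$ for real algebraic numbers of degree larger than $n$. Bugeaud and Evertse [5] treated non-real algebraic numbers. When the degree of $\xi$ is large compared with $n$, the common value is $(n-1)/2$, with one exception: it is $n/2$ if $n$ is even and $1,\ \xi+\bar\xi,\ \xi\bar\xi$ are linearly dependent over $\mathbb Q$.

Much less is known for an arbitrary transcendental real number $\xi$. Wirsing [27] proved that $w_n^*(\xi)\ge(n+1)/2$, and his conjecture is that
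$$w_n^*(\xi)\ge n. \tag{1.1}$$
Davenport and Schmidt [10] settled the case $n=2$. Badziahin and Schleischitz [1] obtained the lower bound $n/\sqrt3$, and Poëls [19] obtained $n/(2-\log2)$. As for the uniform exponent, we have $n\le\hat w_n(\xi)\le2n-1$ by [11], and Roy [20] showed that $\hat w_2(\xi)$ can exceed $2$. A counterexample to (1.1) satisfies $w_n(\xi)>n$. This does not bound the dimension of the set of counterexamples, since the numbers with $w_n(\xi)>n$ have Hausdorff dimension one [2, 3].

In this paper we deduce from Vojta's height inequality that every real $\xi$ outside a set of Hausdorff dimension zero satisfies $\hat w_n(\xi)=n$, and hence (1.1), for all large $n$. We prove an analogue for non-real numbers, where the circles of Bugeaud and Evertse force the exceptional set to have dimension one. These results fall short of Wirsing's conjecture: we cannot remove the exceptional set, nor say from which degree on (1.1) holds.

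The proof begins with a counting principle. Vojta's inequality implies that a system of polynomial inequalities has hardly more integer solutions than its linearization. Thus it suffices to show that a number with infinitely many exceptional degrees has few first order deformations. There are two cases.

Suppose first that the relevant successive minima deviate substantially from their mean in infinitely many degrees. Then the linear conditions coming from a small degree are almost invariant under multiplication by a suitable integer, and those coming from a much larger degree are not. This leaves few common solutions.

The second case, in which the deviations tend to zero, is the one that decides the exact exponent. Here we show that an exceptional degree, however slight its deviation, determines about a tenth at least of the digits of $\xi$ in every long range of positions. Infinitely many such degrees then determine almost all the digits.

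## 2. Main results

We use the following case of Vojta's Main Conjecture [26, Conjecture 3.4.3].

**(V)** *Let $\mathcal X$ be a smooth projective variety over $\mathbb Q$ with canonical divisor $K$. Let $D$ be a reduced simple normal crossings divisor on $\mathcal X$, with archimedean local height $\lambda_{D,\infty}$, let $A$ be ample, and let $\varepsilon>0$. Then*
$$\lambda_{D,\infty}(x)+h_K(x)\le\varepsilon h_A(x)+O(1)$$
*for all $x\in\mathcal X(\mathbb Q)$ outside a proper Zariski closed subset.*

A proof of Vojta's conjecture was announced by OpenAI [17] in December 2026. It is very recent and we have not checked it, so we keep (V) as an explicit hypothesis. It enters only through Proposition 5.2.

**Theorem 1.** *Assume* (V). *There is a set $\mathcal E\subset\mathbb R$ of Hausdorff dimension zero such that every real number $\xi\notin\mathcal E$ satisfies*
$$\hat w_n(\xi)=n\quad\text{and}\quad w_n^*(\xi)\ge n$$
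*for all but finitely many $n$.*

In particular, the conclusion holds almost everywhere for any measure which vanishes on sets of dimension zero. No regularity of the measure is required.

**Theorem 2.** *Assume* (V).

**(i).** *The set of non-real $\xi$ such that $\hat w_n(\xi)\ne(n-1)/2$ for infinitely many $n$ has Hausdorff dimension exactly one. Every non-real $\xi$ outside this set satisfies $w_n^*(\xi)\ge(n-1)/2$ for all but finitely many $n$.*

**(ii).** *Outside a set of Hausdorff dimension zero, every non-real $\xi$ such that $1,\ \xi+\bar\xi,\ \xi\bar\xi$ are linearly dependent over $\mathbb Q$ satisfies $\hat w_n(\xi)=\lfloor n/2\rfloor$ for all but finitely many $n$.*

These are the values found in [5] for algebraic numbers of large degree.

Both theorems are deduced from Theorem 3 below. For $\xi\in\mathbb C$ put
$$\mathbb K:=\mathbb R(\xi),\qquad d:=[\mathbb K:\mathbb R]\in\{1,2\}.$$
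If $\xi$ is transcendental, Minkowski's theorem gives
$$\hat w_n(\xi)\ge\frac{n+1}{d}-1. \tag{2.1}$$
We call the degree $n$ *exceptional* for $\xi$ if this inequality is strict. Recall that an *$S$-number* is a transcendental number for which $w_n(\xi)/n$ is bounded.

**Theorem 3.** *Assume* (V), *and let $d\in\{1,2\}$. The $S$-numbers $\xi$ with $[\mathbb R(\xi):\mathbb R]=d$ which have infinitely many exceptional degrees form a set of Hausdorff dimension at most $d-1$.*

## 3. Approximation by algebraic integers

Davenport and Schmidt [11] showed that every transcendental real number can be approximated by algebraic integers of degree at most $n+1$ with an exponent close to $n/2$. The exponent for almost all numbers is $n+1$, see [7]. Roy [21] proved that, for $n=2$, some transcendental numbers do not attain it. Our next result says that such a failure in infinitely many degrees is confined to a set of dimension zero.

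**Theorem 4.** *Assume* (V). *Let $\xi$ be a real number outside a certain set of Hausdorff dimension zero, or a non-real number outside a certain set of Hausdorff dimension one. Then for all but finitely many $n$, and for every $\varepsilon>0$, the inequality*
$$|\xi-\alpha|\le H(\alpha)^{-\frac{n+1}{d}+\varepsilon} \tag{3.1}$$
*has infinitely many solutions in algebraic numbers $\alpha$ of degree exactly $n$, and infinitely many in algebraic integers $\alpha$ of degree exactly $n+1$.*

## 4. Deduction of Theorems 1, 2 and 4 from Theorem 3

The first lemma goes back to Kasch and Volkmann [14].

**Lemma 4.1.** *The complex numbers which are not $S$-numbers form a set of Hausdorff dimension zero.*

**Proof:** There are $O(H^{n+1})$ algebraic numbers of degree at most $n$ and height at most $H$. Hence the $\xi$ with $w_n^*(\xi)\ge Cn$ form a set of dimension at most $(n+1)/(Cn+1)\le2/C$. By Wirsing's inequality $w_n^*\ge w_n-n+1$, a transcendental number which is not an $S$-number lies, for every $C$, in one of these sets. $\square$

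The next lemma uses the construction of [11] and [7].

**Lemma 4.2.** *Let $\xi$ be transcendental, and suppose that $n\ge3$ is not exceptional for $\xi$. Then for every $\varepsilon>0$, inequality* (3.1) *has infinitely many solutions of both kinds described in Theorem 4.*

**Proof:** Put $w=(n+1)/d-1$. Let $\mathcal C$ be the body of real polynomials $P$ of degree at most $n$ with $H(P)\le H$ and $|P(\xi)|\le H^{-w-\varepsilon}$. Its volume is $\gg H^{-2\varepsilon}$. For arbitrarily large $H$ it contains no non-zero integer polynomial, and then its last minimum is $\ll H^{2\varepsilon}$. So for a suitable constant $c$, every translate of $cH^{2\varepsilon}\mathcal C$ contains integer polynomials from every residue class modulo $4$.

Let $F=0$ or $F=X^{n+1}$. Choose a real polynomial $Q$ of degree at most $3$ with
$$(F+Q)(\xi)=0,\qquad(F+Q)'(\xi)=H^{1+3\varepsilon},\qquad H(Q)\ll H^{1+3\varepsilon}.$$
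In $Q+cH^{2\varepsilon}\mathcal C$ choose an integer polynomial $R$ congruent modulo $4$ to $X^n+2$, respectively to $2$. By Eisenstein's criterion, $P=F+R$ is irreducible over $\mathbb Q$. It has degree $n$, respectively is monic of degree $n+1$. Moreover $|P(\xi)/P'(\xi)|\ll H^{-w-1}$ and $H(P)\ll H^{1+3\varepsilon}$. Take for $\alpha$ a root of $P$ closest to $\xi$. As $\varepsilon$ is arbitrary, the lemma follows. $\square$

If $\xi$ is non-real and $1,\ \xi+\bar\xi,\ \xi\bar\xi$ are linearly dependent over $\mathbb Q$, then $\operatorname{Re}\xi=b$ or $|\xi-b|^2=a$ with $a,b\in\mathbb Q$. Put $\varphi=(X-b)^2$ in the first case and $\varphi=X-b+a/(X-b)$ in the second. Then $\varphi(\xi)$ is real. The following argument is that of [5, Lemmata 4.2 and 5.1].

**Lemma 4.3.** *If such a $\xi$ is transcendental, then $\hat w_{2m}(\xi)=\hat w_{2m+1}(\xi)=\hat w_m(\varphi(\xi))$ for $m\ge1$.*

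**Proof:** Let $G$ be the denominator of $\varphi$. For $R_1,R_2\in\mathbb Q[X]$ of degree at most $m$, put $P=G^m\,(R_1(\varphi)+XR_2(\varphi))$. Since $\xi$ is non-real, $|P(\xi)|\asymp\max_i|R_i(\varphi(\xi))|$. So $(R_1,R_2)\mapsto P$ is injective, hence a linear bijection onto the rational polynomials of degree at most $2m+1$. This gives the second equality. Taking $R_2=0$ gives $\hat w_{2m}(\xi)\ge\hat w_m(\varphi(\xi))$, and the first equality follows. $\square$

Theorems 1 and 4 follow from Theorem 3 and Lemmata 4.1 and 4.2. So does part (i) of Theorem 2, apart from the lower bound for the dimension. That bound holds because, by Lemma 4.3, every even degree is exceptional for every transcendental point of the imaginary axis. Part (ii) follows from Theorem 1 and Lemma 4.3, since there are countably many $\varphi$, and the inverse image under $\varphi$ of a set of dimension zero has dimension zero. $\square$

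## 5. Consequences of Vojta's inequality

In this section we prove the counting principle. Diophantine conjectures were applied to fibre powers by Caporaso, Harris and Mazur [8], and McKinnon [16] used Vojta's conjecture to count rational points. Small integral tangent vectors are close in spirit to Pasten's arithmetic derivatives [18].

Let $\mathcal F$ be a finite set of integer polynomials in $N$ variables which contains the coordinates. For $z\in\mathbb Z^N$ put $|z|=\max(1,|z_1|,\dots,|z_N|)$, and define a norm on $\mathbb R^N$ by
$$\|v\|_z=\max_{F\in\mathcal F}\frac{|dF_z(v)|}{1+|F(z)|}.$$

**Lemma 5.1.** *Assume* (V), *and let $V\subset\mathbb A^N$ be a closed subset defined over $\mathbb Q$. Then $V(\mathbb Z)$ is covered by finitely many smooth, irreducible, locally closed subvarieties $W\subset V$ over $\mathbb Q$ with the following property. For every integer point $z$ of $W$, the product of the successive minima of the lattice $T_zW\cap\mathbb Z^N$, with respect to $\|\cdot\|_z$, is $\ll|z|$.*

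**Proof:** By Noetherian induction, it suffices to find a dense open subset $W$ with this property when $V$ is irreducible of dimension $e\ge1$ and $V(\mathbb Z)$ is Zariski dense. Then $V$ is geometrically irreducible. The members of $\mathcal F$ which vanish on $V$ can be ignored.

Take a smooth projective $\mathcal X$, a birational morphism $\pi$ from $\mathcal X$ onto the closure of $V$ in $\mathbb P^N$, and a simple normal crossings divisor $D$ containing the inverse image of the hyperplane at infinity and the zeros of all $F\circ\pi$. Let $W$ be a smooth dense open subset of $V$ over which $\pi$ is an isomorphism, and which avoids $D$. On $W(\mathbb Q)\cap\mathbb Z^N$ we have $h_A(z)\ll1+\log|z|$. After shrinking $W$, (V) gives
$$\lambda_{D,\infty}(z)+h_K(z)\le\log|z|+O(1). \tag{5.1}$$

Let $\omega$ be the exterior product of a basis of $T_zW\cap\mathbb Z^N$. For a fixed adelic metric on $\bigwedge^eT_{\mathcal X}$ we have
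$$h_K(z)=\sum_{p\le\infty}\log\|\omega\|_p+O(1).$$
The forms $dz_I=dz_{i_1}\wedge\dots\wedge dz_{i_e}$ have poles only above the hyperplane at infinity, and $z$ is integral. Hence $|dz_I(\omega)|_p\le c_p\|\omega\|_p$ for each prime $p$, where $c_p$ is independent of $z$ and equals $1$ for almost all $p$. The integers $dz_I(\omega)$ are coprime, so $\|\omega\|_p\ge1/c_p$. Therefore $\log\|\omega\|_\infty\le h_K(z)+O(1)$.

For $F_1,\dots,F_e\in\mathcal F$, the form $\Theta=\frac{dF_1}{F_1}\wedge\dots\wedge\frac{dF_e}{F_e}$ is a global section of $K+D$. Thus
$$\log|\Theta(\omega)|\le\lambda_{D,\infty}(z)+\log\|\omega\|_\infty+O(1),$$
and $|\Theta(\omega)|\ll|z|$ by (5.1). So any $e$ of the linear forms defining $\|\cdot\|_z$ have determinant $\ll|z|$ on the lattice. By Cramer's rule, applied to the largest of these determinants, the unit ball has volume $\gg1/|z|$ relative to the lattice. Minkowski's second theorem concludes the proof. $\square$

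Now let $f_1,\dots,f_r$ be integer polynomials in $q,x_1,\dots,x_N$, among which are $x_1,\dots,x_N$. We regard $q$ as a parameter and put
$$\|v\|_{q,x}=\max_l\frac{\bigl|\sum_iv_i\frac{\partial f_l}{\partial x_i}(q,x)\bigr|}{1+|f_l(q,x)|},\qquad\nu(q,x)=\#\{v\in\mathbb Z^N:\|v\|_{q,x}\le1\}.$$

**Proposition 5.2.** *Assume* (V). *For every $\varepsilon>0$, uniformly in the integers $|q|\le T$,*
$$\sum_{x\in\mathbb Z^N,\ |x|\le T}\frac1{\nu(q,x)}\ll T^\varepsilon.$$

**Proof:** We may assume that $\varepsilon\le1$ and that $T$ is large. We have $1\le\nu(q,x)\le(2T+3)^N$. Let $M$ lie in this range, and let $\mathcal S_0$ be the set of $|x|\le T$ with $\nu(q,x)\le M$. By dyadic summation, and since $\varepsilon$ is arbitrary, it suffices to show that $\#\mathcal S_0\ll MT^{N\varepsilon}$.

For $x\in\mathcal S_0$, at most $M'=(5T^\varepsilon)^NM$ integer vectors $v$ satisfy $\|v\|_{q,x}\le T^\varepsilon$. Take a prime $p$ with $2M'\le p\le4M'$. No non-zero such $v$ is divisible by $p$, for otherwise the vectors $jv/p$, $0\le j\le p$, would be too many. So for a random $b\in\{0,\dots,p-1\}^N$, with probability at least $1/2$,
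$$v\in\mathbb Z^N\setminus\{0\},\quad b\cdot v\equiv0\pmod p\quad\Longrightarrow\quad\|v\|_{q,x}>T^\varepsilon. \tag{5.2}$$
Hence there are $b$, an integer $0\le c<p$, and $\mathcal S\subset\mathcal S_0$ with $\#\mathcal S\ge\#\mathcal S_0/(2p)$, such that all $x\in\mathcal S$ satisfy (5.2) and $b\cdot x\equiv c\pmod p$. It remains to show that $\#\mathcal S\ll1$.

Fix $k$ with $\varepsilon(k-N-3)>2N(N+4)$. Apply Lemma 5.1 to the variety of points
$$z=(q,p,c,b;\ x^{(1)},u_1,\dots,x^{(k)},u_k),\qquad b\cdot x^{(j)}=c+pu_j\quad(1\le j\le k),$$
in which $q,p,c,b$ are now variables as well. The set $\mathcal F$ consists of the coordinates and the $f_l(q,x^{(j)})$. Every element of $\mathcal S^k$ gives an integer point $z$ with $|z|\ll T^{2N}$. It lies on one of the subvarieties $W$, of dimension $e$ say.

Let $\Lambda=T_zW\cap\mathbb Z^{N+3+k(N+1)}$, and let $\Lambda_0$ consist of the vectors of $\Lambda$ whose first $N+3$ coordinates vanish. By (5.2), the non-zero vectors of $\Lambda_0$ have norm larger than $T^\varepsilon$. The quotient $\Lambda/\Lambda_0$ has rank at most $N+3$, and its non-zero vectors have quotient norm at least $1/(1+|z|)$. Comparing covolumes, we obtain
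$$T^{\varepsilon(e-N-3)-2N(N+3)}\ll|z|\ll T^{2N}.$$
Thus $e<k$.

For each $i$, the images of the finitely many $W$ of dimension less than $k$ under $z\mapsto(x_i^{(1)},\dots,x_i^{(k)})$ lie in a hypersurface $G_i=0$ which is independent of $T$. So $G_i$ vanishes on the $k$-th Cartesian power of the set of $i$-th coordinates of $\mathcal S$. That set has therefore at most $\deg G_i$ elements, and $\#\mathcal S\ll1$. $\square$

## 6. Obstructions

From now on we fix a non-principal ultrafilter on the positive integers. Polynomials, linear forms and numbers may depend on a positive integer $U$, and assertions are meant to hold for a set of $U$ belonging to the ultrafilter. The number $\xi$, all degree bounds, and all real parameters occurring as exponents are independent of $U$. We put
$$\ell(x):=\lim\frac{\log|x|}{U}\in[-\infty,\infty],$$
the limit being taken along the ultrafilter. Constants implied by $\ll$, $\asymp$ and $O$ may depend on $\xi$ and on the degrees, but not on $U$.

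We write $\langle x\rangle$ for the distance from a real number $x$ to $\mathbb Z$. We put $\mathcal O=\mathbb Z$ if $d=1$, and $\mathcal O=\mathbb Z[\sqrt{-1}]$ if $d=2$. For $\rho>0$ and $Q\in\mathbb C[X]$, let $|Q|_\rho$ be the maximum of $|Q|$ on the complex disc $|z-\xi|\le e^{-\rho U}$. For any point $\zeta$ of this disc,
$$|Q|_\rho\asymp\max_{l\ge0}e^{-l\rho U}|Q^{(l)}(\zeta)|,\qquad\text{and so}\qquad|Q'|_\rho\ll e^{\rho U}|Q|_\rho. \tag{6.1}$$

**Definition.** Let $n\ge1$ and $k\ge0$ be integers, and let $0<\rho\le1$. Let $H\ge1$, $Y>0$ and $\delta>0$ have finite $\ell$, with $\ell(\delta)<0$. Put
$$\mathcal B=\{Q\in\mathbb R[X]:\ \deg Q\le n+k,\ H(Q)\le H,\ |Q|_\rho\le Y\}.$$
An *obstruction* consists of these data together with

- an integer polynomial $P\in\mathcal B$ of degree at most $n$;
- a linear form $y$ with integer coefficients on the polynomials of degree at most $n+k$, such that $|y|\le\delta$ on $\mathcal B$.

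We call $\rho$ its *scale*, $k$ its *reserve*, and $\gamma=-\ell(\delta)$ its *gap*.

For a real polynomial $Q$ of degree at most $n$, define $\Omega(Q)\in\mathbb K$ by
$$y(EQ')=\operatorname{Re}\bigl(\Omega(Q)E(\xi)\bigr)\quad\text{for all }E\in\mathbb R[X]\text{ with }\deg E<d.$$
It depends linearly on $Q$, and by (6.1),
$$|\Omega(Q)|\ll e^{\rho U}\delta\qquad(Q\in2\mathcal B). \tag{6.2}$$
The *strength* of the obstruction is $\ell(\Omega(P))$. It is at most $\rho-\gamma$, and we call the obstruction *sharp* if equality holds.

The next lemma explains the terminology. In it, $\eta$ should be thought of as a first order deformation of $\xi$, and $Q$ as the accompanying deformation of $R$.

**Lemma 6.1.** *Let $R\in2\mathcal B$ and $Q\in\mathbb Z[X]$ have degree at most $n$, and let $\eta\in\mathbb K$. Suppose that*
$$|\eta|\ll1,\qquad H(Q)\ll H,\qquad|Q+\eta R'|_\rho\ll Y.$$
*Then $\langle\operatorname{Re}(\Omega(R)\,\eta\,\xi^i)\rangle\ll\delta$ for $0\le i\le k$.*

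**Proof:** Let $E_i$ be the real polynomial of degree less than $d$ with $E_i(\xi)=\eta\xi^i$. Then $E_i-\eta X^i$ is divisible by $X-\xi$, and $|(X-\xi)R'|_\rho\ll Y$ by (6.1). So the real polynomial
$$X^iQ+E_iR'=X^i(Q+\eta R')+(E_i-\eta X^i)R'$$
lies in a bounded multiple of $\mathcal B$. Apply $y$, and note that $y(X^iQ)$ is an integer. $\square$

Consider $r$ obstructions, whose data carry an index $j=1,\dots,r$, and a number $\rho\ge\max\rho_j$. Let $q$ be the least power of $2$ with $q\ge e^{\rho U}$. For $\Omega_1,\dots,\Omega_r\in\mathbb K$, $T\ge1$ and $0\le j\le r$, put
$$\mathcal A_j(T)=\bigl\{\eta\in q^{-1}\mathcal O:\ |\eta|\le T,\ \ \langle\operatorname{Re}(\Omega_h\eta\,\xi^i)\rangle\le T\delta_h\ \ (1\le h\le j,\ 0\le i\le k_h)\bigr\}.$$
With $K_j=2+\sum_{h\le j}(k_h+1)$, this set splits into $O(T^{K_j})$ classes, within each of which all differences lie in $\mathcal A_j(1)$. Hence
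$$\#\mathcal A_j(T)\ll T^{K_j}\,\#\mathcal A_j(1). \tag{6.3}$$

**Proposition 6.2.** *Assume* (V). *For every $s>0$ there is a set $\mathcal E_s\subset\mathbb K$ of Hausdorff dimension at most $s$ with the following property. Let $\xi\notin\mathcal E_s$, and let obstructions and $\rho$ be given as above. Then there are $\Omega_1,\dots,\Omega_r$, with $\ell(\Omega_j)$ lying between the strength of the $j$-th obstruction and $\rho_j-\gamma_j$, such that*
$$\ell(\#\mathcal A_r(1))\ge s\rho.$$

**Proof:** Take positive integers $n_1,\dots,n_r$ and $M>\max n_j$. We apply Proposition 5.2 to the points $x=(a,R_1,\dots,R_r)$, where $a\in\mathcal O$ and $R_j$ is an integer polynomial of degree at most $n_j$. The polynomials $f_l$ are the coordinates of $x$ and the real and imaginary parts of all $q^MR_j^{(l)}(a/q)$.

Let $\mu(q,a)$ be the sum of $1/\nu(q,x)$ over all $R_j$ of height at most $q^M$. The sum of $\mu(q,a)$ over $|a|\le q^M$ is $\ll q^\varepsilon$. Hence only $O(q^{s+\varepsilon})$ of these $a$ have $\mu(q,a)\ge q^{-s}$. So the points lying within $1/q$ of such an $a/q$, for infinitely many powers $q$ of $2$, form a set of dimension at most $s$. Let $\mathcal E_s$ be the union of these sets over the countably many choices of $r,n_1,\dots,n_r,M$.

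Now let $\xi\notin\mathcal E_s$ and the obstructions be given. Choose $M$ so large that $q^M\ge2H_j$ and $q^MY_j\ge1$ for all $j$. Choose $a\in\mathcal O$ with $|\xi-a/q|\le1/q$. Then $\mu(q,a)<q^{-s}$.

Let $b_j$ be the number of integer polynomials $Q\in\mathcal B_j$ of degree at most $n_j$. For each such $Q$, one of $R=Q$ and $R=Q+P_j$ satisfies $|\Omega(R)|\ge|\Omega(P_j)|/2$. So $2\mathcal B_j$ contains at least $b_j/2$ integer polynomials $R_j$ of degree at most $n_j$ with this property. For any choice of them put $\Omega_j=\Omega(R_j)$. By (6.2), $\ell(\Omega_j)$ lies in the required range. Let $\Phi$ be the largest value of $\#\mathcal A_r(1)$ over these choices.

Let $(a',Q_1,\dots,Q_r)$ be a vector counted by $\nu(q,x)$, where $x=(a,R_1,\dots,R_r)$, and put $\eta=a'/q$. Then $|\eta|\ll1$, $H(Q_j)\ll H_j$, and
$$\bigl|Q_j^{(l)}(a/q)+\eta R_j^{(l+1)}(a/q)\bigr|\ll q^{-M}+\bigl|R_j^{(l)}(a/q)\bigr|\ll e^{l\rho_jU}Y_j.$$
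By (6.1), $|Q_j+\eta R_j'|_{\rho_j}\ll Y_j$. Lemma 6.1 and (6.3) leave $O(\Phi)$ possibilities for $\eta$. For given $\eta$, any two possible $Q_j$ differ by an element of a bounded multiple of $\mathcal B_j$, so there are $O(b_j)$ of them. Thus $\nu(q,x)\ll\Phi\,b_1\cdots b_r$. Summing over the choices of the $R_j$ gives $\mu(q,a)\gg1/\Phi$, and so $\Phi\gg q^s$. $\square$

## 7. Successive minima in large degree

In this section and the next, $\xi$ is an $S$-number. We first record what this implies. Closely related statements are in [22].

**Lemma 7.1.** *There is $C\ge1$, depending only on $\xi$, such that the following hold for every integer $k\ge C$ and every $t>0$.*

**(i).** *Every non-zero $P\in\mathbb Z[X]$ of degree at most $k$ satisfies $\ell(P(\xi))\ge-Ck\,\ell(H(P))$.*

**(ii).** *There are $k+1$ linearly independent $R\in\mathbb Z[X]$ of degree at most $k$ with*
$$\ell(H(R))\le t,\qquad\ell(R(\xi))\le-kt/C,\qquad\ell(R'(\xi))\le-kt/C.$$

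**(iii).** *Every non-zero $P\in\mathbb Z[X]$ of degree at most $n$ satisfies $\ell(|P|_{kt/C})\ge-k\,\ell(H(P))-nt$.*

**(iv).** *Let $z\in\mathbb K$ satisfy $\ell(z)<kt/C$ and $\ell(\langle\operatorname{Re}z\xi^i\rangle)<-t$ for $0\le i\le k$. Then $\ell(z)<0$.*

**Proof:** Take $C_1\ge1$ with $w_n(\xi)<C_1n$ for all $n$, and put $C_2=3C_1+1$, $C=100C_2$. Then (i) is clear.

(ii). Put $m=\lfloor k/4\rfloor$ and $u=t/(2C_2)$. By Minkowski's theorem there are non-zero integer polynomials $P,Q$ of degree at most $m$ with
$$\ell(H(P))\le u,\quad\ell(P(\xi))\le-mu/3,\qquad\ell(H(Q))\le C_2u,\quad\ell(Q(\xi))\le-C_2mu/3.$$
Write $Q=Q_1Q_2$ in $\mathbb Z[X]$, where $Q_1$ is a product of powers of irreducible factors of $P$, and $Q_2$ has no root in common with $P$. Each factor of $P$ has height $\ll H(P)$, so $\ell(Q_1(\xi))\ge-C_1mu$. Hence $\ell(Q_2(\xi))\le-mu/3$. The polynomials $X^iP^2$ and $X^iQ_2^2$ of degree at most $k$ span all polynomials of degree at most $k$. Each such $R$ has $\ell(H(R))\le t$, and both $\ell(R(\xi))$ and $\ell(R'(\xi))$ are at most $t/2-mu/3\le-kt/C$.

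(iii). Put $\rho=kt/C$. Both $H(P)$ and $|P|_\rho$ are multiplicative up to bounded factors. So we may assume $P$ irreducible of degree $n\ge1$, with leading coefficient $a$ and roots $\alpha$. Some $R$ from (ii) is coprime to $P$. We have
$$|R(\alpha)|\ll|R(\xi)|+H(R)\max(1,|\alpha|)^{k-1}|\alpha-\xi|,\qquad|P|_\rho\asymp|a|\prod_\alpha\max(|\alpha-\xi|,e^{-\rho U}).$$
Since $a^k\prod_\alpha R(\alpha)$ is a non-zero integer, we get $0\le(k-1)\ell(H(P))+nt+\ell(|P|_\rho)$.

(iv). Let $a_i$ be the integer nearest to $\operatorname{Re}z\xi^i$. For $R=\sum r_iX^i$ as in (ii), we have $\ell(\sum r_ia_i)<0$, so $\sum r_ia_i=0$. Hence all $a_i$ vanish. Finally, $|z|\ll|\operatorname{Re}z|+|\operatorname{Re}z\xi|$. $\square$

We use a version with two parameters of the parametric geometry of numbers [24]. Let $n\ge3$ and $N=n+1$. For $0\le\tau\le\sigma$ and real polynomials $Q$ of degree at most $n$, put
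$$\|Q\|_{\sigma,\tau}=\max\bigl\{H(Q),\ e^{\tau U}|Q'(\xi)|,\ e^{(\sigma+\tau)U}|Q(\xi)|\bigr\}\asymp\max\bigl\{H(Q),\ e^{(\sigma+\tau)U}|Q|_\sigma\bigr\}. \tag{7.1}$$
Every real linear form $y$ can be written uniquely as
$$y(Q)=\operatorname{Re}\bigl(AQ(\xi)+BQ'(\xi)\bigr)+y^\flat(Q), \tag{7.2}$$
where $A,B\in\mathbb K$ and $y^\flat$ vanishes on the polynomials of degree less than $2d$. If $|y^\flat|$ is the largest modulus of a coefficient of $y^\flat$, the dual norm satisfies
$$\|y\|^*_{\sigma,\tau}\asymp\max\bigl\{e^{-(\sigma+\tau)U}|A|,\ e^{-\tau U}|B|,\ |y^\flat|\bigr\}. \tag{7.3}$$

Let $\mu_1\le\dots\le\mu_N$ be the values of $\ell$ at the successive minima of the lattice of integer polynomials. They are Lipschitz functions of $(\sigma,\tau)$. By Minkowski's theorem their mean is
$$\bar\mu=\bar\mu(n)=\frac{d(\sigma+2\tau)}{n+1}.$$
By theorems of Mahler (see [9, Chapters V and VIII]), the minima of the dual lattice give the values $-\mu_N,\dots,-\mu_1$. Moreover, there are a basis $P_1,\dots,P_N$ of the lattice and a dual basis $y_1,\dots,y_N$ with
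$$\ell(\|P_i\|_{\sigma,\tau})=\mu_i,\qquad\|P_i\|_{\sigma,\tau}\,\|y_i\|^*_{\sigma,\tau}\asymp1. \tag{7.4}$$
Such reduced bases exist for every norm.

Fix $0<s<1$ and put
$$\sigma_0=\frac s3,\qquad\kappa=\frac{\sigma_0}{8C^2},\qquad\rho_0=\frac{\kappa^2}{8C},\qquad D_n=\max_{\sigma_0\le\sigma\le1,\ 0\le\tau\le\kappa}N(\mu_N-\mu_1).$$

**Lemma 7.2.** *Let $0<c\le1$ and $\varepsilon>0$. There is $\theta>0$ such that, for every sufficiently large $n$ with $D_n\ge c$, there is an obstruction with scale $\rho\in[\rho_0,1]$, strength at least $\rho-\varepsilon$, gap $\gamma\le1/n$, and reserve at least $\theta/\gamma$.*

**Proof:** Put $\beta=\min\{\kappa,\,c^2/(1000C)\}$ and $L=3/\rho_0$. We may assume that $\varepsilon<\beta/L$, and then $\varepsilon<\rho_0$. Fix $(\sigma,\tau)$ at which the maximum $D_n$ is attained. Put $k=\lfloor cn/50\rfloor$ and $\gamma_0=c/(3n)$.

*Step 1: a small polynomial and a small form.* For $n_0\in\{n-k,n\}$ we have $\bar\mu(n_0)-\bar\mu(n_0+k)\le c/(8N)$.

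If $\mu_1\le\bar\mu-c/(2N)$, take $n_0=n$, $P=P_1$, and a shortest non-zero integral form $y$ in degree $n+k$. Otherwise $\mu_N\ge\bar\mu+c/(2N)$. Then take $n_0=n-k$, $y=y_N$, and a shortest non-zero integer polynomial $P$ of degree at most $n_0$. In both cases $\deg P\le n_0$, the form $y$ is defined in degree $n_0+k$, and
$$m:=\ell(\|P\|_{\sigma,\tau})\le7/n,\qquad\ell(\|y\|^*_{\sigma,\tau})\le-m-\gamma_0.$$
With the notation (7.2), this gives
$$\ell(y^\flat)\le-m-\gamma_0,\qquad\ell(B)\le\tau-m-\gamma_0,\qquad a:=\ell(A)\le\sigma+\tau-m-\gamma_0. \tag{7.5}$$

Since $\ell(P(\xi))\le m-\sigma_0$, Lemma 7.1(i) gives $m\ge\sigma_0/(2Cn)$. Apply Lemma 7.1(ii) in degree $n_0+k\ge n$ with $t=m$. One of the resulting polynomials $R$ has $|y(R)|\ge1$. Hence $\max\{\ell(A),\ell(B)\}\ge nm/C\ge4\kappa$. As $\ell(B)<\kappa$, we obtain $4\kappa\le a\le2$.

Put $\zeta=\xi+B/A$ and $\rho_1=a+m-\tau$. By (7.5) and (6.1),
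$$3\kappa\le\rho_1\le1,\qquad\ell(\zeta-\xi)<-\rho_1,\qquad\ell(|P|_{\rho_1})\le-a. \tag{7.6}$$

*Step 2: a range of values which is not attained.* We claim that no $Q\in\mathbb Z[X]$ satisfies
$$\deg Q\le n_0+k/2,\qquad\ell(H(Q))\le m+\gamma_0/2,\qquad-a<\ell(Q(\zeta))<-a+\beta. \tag{7.7}$$
Suppose that $Q$ does, and put $z=AQ(\zeta)$, so that $0<\ell(z)<\beta$. Taylor's formula gives, for $0\le i\le k/2$,
$$y(X^iQ)=\operatorname{Re}(z\xi^i)+O\bigl(|z||\zeta-\xi|+H(Q)|B|^2/|A|+H(Q)|y^\flat|\bigr).$$
By (7.5) and (7.6), $\ell(\langle\operatorname{Re}z\xi^i\rangle)\le-\gamma_0/2$ for large $n$. This contradicts Lemma 7.1(iv), applied in degree $\lfloor k/2\rfloor$ with $t=\gamma_0/3$.

*Step 3: choice of the scale.* Lemma 7.1(iii), with $\lfloor\kappa n/7\rfloor$ in place of $k$ and $t=\kappa/n$, gives $\ell(|P|_{\rho_0})\ge-2\kappa>-a$. Let $\rho\in(\rho_0,\rho_1]$ be minimal with $\ell(|P|_\rho)\le-a$. By (6.1) and minimality, there is $l\ge1$ with
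$$\ell(P^{(l)}(\zeta))=l\rho-a. \tag{7.8}$$
The left-hand side is at most $m$, so $l\le L$.

*Step 4: repeated differentiation.* Put $k'=\lfloor k/(2L)\rfloor$, $\gamma=\gamma_0/(2L)$ and $u=e^{(\varepsilon-\rho)U}$. For large $n$ we have $\gamma<\varepsilon$ and $k'\gamma\ge\theta:=c^2/(1000L^2)$. Starting from $Q_0=P$, we try to construct integer polynomials $Q_1,\dots,Q_l$ with
$$\deg Q_j\le n_0+jk',\qquad\ell(H(Q_j))\le m+j\gamma,\qquad\ell\bigl(|Q_j-u^jP^{(j)}|_\rho\bigr)\le-a+(j-1)\varepsilon+\gamma. \tag{7.9}$$
This must fail. Indeed, by (7.8) we would have $\ell(Q_l(\zeta))=-a+l\varepsilon$, and $Q_l$ would satisfy (7.7).

So there is $j<l$ such that $Q_j$ exists and $Q_{j+1}$ does not. We have $\ell(|Q_j|_\rho)\le-a+j\varepsilon$. Choose $H\ge\max\{1,H(Q_j)\}$ and $Y\ge|Q_j|_\rho$ with $\ell(H)=m+j\gamma$ and $\ell(Y)=-a+j\varepsilon$. On the polynomials of degree at most $n_0+(j+1)k'$ consider the norm
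$$\|Q\|=e^{-\gamma U}\max\{H(Q)/H,\ |Q|_\rho/Y\}.$$
Take a reduced basis $(R_i)$ for this norm, with dual basis $(z_i)$, and write $uQ_j'=\sum_iu\,z_i(Q_j')R_i$.

Suppose that $\min\{1,u|z_i(Q_j')|\}\,\|R_i\|\le1$ for all $i$. Rounding the coefficients gives an integer polynomial $Q_{j+1}$ with $\|Q_{j+1}-uQ_j'\|\ll1$. By (6.1) it satisfies (7.9), contrary to the choice of $j$.

Hence for some $i$ we have $\|R_i\|>1$ and $u|z_i(Q_j')|\,\|R_i\|>1$. The integral form $\tilde y=\lceil\|R_i\|\rceil z_i$ satisfies $\|\tilde y\|^*\ll1$ and $|\tilde y(Q_j')|\ge1/u$. Thus $Q_j$ and $\tilde y$ define an obstruction of scale $\rho$, reserve $k'$, gap $\gamma$, and strength at least $\rho-\varepsilon$. $\square$

**Proposition 7.3.** *Assume* (V). *If the $S$-number $\xi$ does not lie in $\mathcal E_s$, then $D_n\to0$ as $n\to\infty$.*

**Proof:** Suppose that $D_n\ge c$ for infinitely many $n$, where $0<c\le1$. Apply Lemma 7.2 with $\varepsilon=s\rho_0/7$. For some $\rho\in[\rho_0,1]$, infinitely many of the resulting obstructions have their scale in $[\rho-\varepsilon,\rho]$. Their strengths are at least $\rho-2\varepsilon$, and their gaps tend to zero.

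Fix integers $J>2C/\theta$ and $r\ge2(J+1)/\varepsilon$. Select $r$ of these obstructions successively, in such a way that
$$k_j\ge C,\qquad(J+1)JK_{j-1}\gamma_j\le\varepsilon\qquad(1\le j\le r). \tag{7.10}$$
Take $\Omega_1,\dots,\Omega_r$ from Proposition 6.2, and put $\phi_j=\ell(\#\mathcal A_j(1))$. Then
$$2\ge\phi_0\ge\phi_1\ge\dots\ge\phi_r\ge s\rho\ge7\varepsilon.$$
Fix $j$ with $\phi_{j-1}-\phi_j\le2/r$, and put $g=\lfloor\delta_j^{-1/2}\rfloor$.

We use Ruzsa's covering argument. Take a maximal family of disjoint translates of $\mathcal A_j(1)$ by elements of $\mathcal A_{j-1}(g^J)$. They lie in $\mathcal A_{j-1}(2g^J)$. By (6.3), their number $Z$ satisfies
$$\ell(Z)\le\phi_{j-1}-\phi_j+JK_{j-1}\gamma_j.$$
So $(J+1)\ell(Z)\le2\varepsilon$ by (7.10). By maximality, $\mathcal A_{j-1}(g^J)$ is covered by $Z$ translates of $\mathcal A_j(2)$.

To each $\eta\in\mathcal A_{j-1}(1)$ attach a list of $J+1$ of these translates, containing respectively $\eta,g\eta,\dots,g^J\eta$. Suppose that $\eta$ and $\eta'$ have the same list, and put $z=\Omega_j(\eta-\eta')$. Then
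$$\langle g^h\operatorname{Re}z\xi^i\rangle\le4\delta_j\qquad(0\le h\le J,\ 0\le i\le k_j).$$
Since $4g\delta_j<1/2$, induction on $h$ shows that the left-hand side equals $g^h\langle\operatorname{Re}z\xi^i\rangle$. Hence $\ell(\langle\operatorname{Re}z\xi^i\rangle)<-J\gamma_j/2$. Also $\ell(z)\le1<k_jJ\gamma_j/(2C)$. Lemma 7.1(iv), applied to a pair $\eta,\eta'$ for which $|z|$ is largest, shows that $|z|\le1$ for all such pairs.

So each list is shared by $O((1+q/|\Omega_j|)^2)$ elements $\eta$. As $\ell(q/\Omega_j)\le2\varepsilon$, we conclude that
$$\phi_{j-1}\le(J+1)\ell(Z)+4\varepsilon\le6\varepsilon,$$
a contradiction. $\square$

## 8. Proof of Theorem 3

Proposition 7.3 does not exclude that every degree is exceptional by a small amount. We now show that such degrees produce many sharp obstructions. The function $G$ below plays a role similar to that of the height functions used for singular systems in [13, 15].

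Let $\mathcal G$ be the union of the open intervals $(\rho-\gamma,\rho)$, taken over all sharp obstructions, where $\rho$ is the scale and $\gamma$ the gap. We write $|\cdot|$ also for Lebesgue measure.

**Lemma 8.1.** *Let $n\ge3$ be exceptional for $\xi$, and suppose that $D_n<\kappa/2$. Then for every interval $I\subset[\sigma_0,1]$,*
$$|\mathcal G\cap I|\ge\frac{|I|}{10}-\frac{D_n}{5}.$$

**Proof:** For $0\le k\le N$ put
$$\Delta_k=k\bar\mu-\sum_{i\le k}\mu_i=\sum_{j>k}\mu_j-(N-k)\bar\mu.$$
For $0<k<N$ put $F_k=N^2\Delta_k/(k(N-k))$. This is $N$ times the difference between the mean of the last $N-k$ and the mean of the first $k$ of the $\mu_i$. So $0\le F_k\le D_n$. For $\sigma_0\le\sigma\le1$ define the Lipschitz function
$$G(\sigma)=\max\bigl\{F_k(\sigma,\tau)-\tau/2:\ 0<k<N,\ 0\le\tau\le\kappa\bigr\}.$$
Choose $w$ with $N/d-1<w<\hat w_n(\xi)$. Then $\mu_1(\sigma,0)\le\sigma/(w+1)<\bar\mu$. Hence
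$$0<G(\sigma)\le D_n. \tag{8.1}$$

Let $\sigma\in(\sigma_0,1)$ be a point where $G$ is differentiable, and let the maximum be attained at $(k,\tau)$. By (8.1), $F_k>0$ and $\tau<2D_n<\kappa$. For all $i$ we have $\Delta_i\le F_k\,i(N-i)/N^2$, with equality for $i=k$. Consequently,
$$\mu_{k+1}-\mu_k=2\Delta_k-\Delta_{k-1}-\Delta_{k+1}\ge2F_k/N^2>0. \tag{8.2}$$

For small $t>0$ we compare $(\sigma,\tau)$ with two other points.

- At $(\sigma-t,\tau+t)$, no $\mu_i$ is smaller, and $\bar\mu$ is larger by $dt/N$.
- At $(\sigma-t,\tau)$, no $\mu_i$ is larger, and $\bar\mu$ is smaller by $dt/N$.

Use the first point if $k\ge N/2$, and the second otherwise. The two expressions for $\Delta_k$ show that $F_k$ drops by at most $2dt\le4t$. So we always have
$$G'(\sigma)\le9/2. \tag{8.3}$$

Now take the bases (7.4) at $(\sigma,\tau)$, and let $A_j$ be the coefficient $A$ of $y_j$ in (7.2). We have
$$\ell(P_i'(\xi))\le\mu_i-\tau,\qquad\ell(A_j)\le\sigma+\tau-\mu_j. \tag{8.4}$$

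**Case I.** *The first inequality in* (8.4) *is strict for all $i\le k$.* For small $t$, the values $\ell(\|P_i\|)$, $i\le k$, are unchanged at $(\sigma-t,\tau+t)$. So $\mu_1,\dots,\mu_k$ are unchanged there, and $F_k$ grows by $dNt/(N-k)\ge t$. Hence $G'(\sigma)\le-1/2$.

**Case II.** *The second inequality in* (8.4) *is strict for all $j>k$.* By (7.3), for small $t$ the values $\ell(\|y_j\|^*)$, $j>k$, are unchanged at $(\sigma-t,\tau)$. So $\mu_{k+1},\dots,\mu_N$ are unchanged there, and $F_k$ grows by $dNt/k\ge t$. Hence $G'(\sigma)\le-1$.

**Case III.** *Equality holds in both inequalities* (8.4) *for some $i\le k<j$.* Put $\gamma=\mu_j-\mu_i$, which is positive by (8.2). By (7.1), $P_i$ and $y_j$ define an obstruction of scale $\sigma$, reserve $0$ and gap $\gamma$, with
$$H=\|P_i\|_{\sigma,\tau},\qquad Y\asymp e^{-(\sigma+\tau)U}H,\qquad\delta\asymp H\,\|y_j\|^*_{\sigma,\tau}.$$
By (7.2) and (7.3),
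$$\Omega(P_i)=A_jP_i'(\xi)+O(e^{\tau U}\delta).$$
Here $\ell(A_jP_i'(\xi))=\sigma-\gamma$ and $\tau<\sigma$. So the obstruction is sharp. Therefore $\sigma$ lies in $\mathcal G$, or is the right endpoint of one of the countably many components of $\mathcal G$.

It follows that $G'\le-1/2$ almost everywhere outside $\mathcal G$. Together with (8.1) and (8.3), this gives
$$-D_n\le\int_IG'\le\tfrac92|\mathcal G\cap I|-\tfrac12\bigl(|I|-|\mathcal G\cap I|\bigr),$$
which is the assertion. $\square$

**Proof of Theorem 3:** Let $0<s<1$, and let $\xi$ be an $S$-number outside $\mathcal E_s\cup\mathcal E_{d-1+s}$. This union has dimension at most $d-1+s$, and $s$ is arbitrary. So it suffices to show that $\xi$ has only finitely many exceptional degrees.

Suppose it has infinitely many. By Proposition 7.3 and Lemma 8.1, we have $|\mathcal G\cap I|\ge|I|/10$ for every interval $I\subset[\sigma_0,1]$. By Lebesgue's density theorem, $\mathcal G$ has full measure in $[\sigma_0,1]$. Hence there are finitely many sharp obstructions, $r$ say, whose intervals $(\rho_j-\gamma_j,\rho_j)$ cover a part of $[0,1]$ of measure at least $1-2\sigma_0$. Proposition 6.2, with $\rho=1$, provides $\Omega_j$ with $\ell(\Omega_j)=\rho_j-\gamma_j$ and
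$$\ell(\#\mathcal A_r(1))\ge d-1+s. \tag{8.5}$$

The endpoints of these intervals divide $[0,1]$ into finitely many cells $(t,t')$. A ball of radius $e^{-tU}$ in $\mathbb K$ can always be covered by $O(e^{d(t'-t)U})$ balls of radius $e^{-t'U}$.

If the cell lies in $(\rho_j-\gamma_j,\rho_j)$, we can do better. On the ball, $\operatorname{Re}(\Omega_j\eta)$ ranges over an interval of length at most $e^{o(U)}$. So the points of $\mathcal A_r(1)$ in the ball lie in $e^{o(U)}$ strips (intervals, if $d=1$) of width $2\delta_j/|\Omega_j|$. Since $\ell(\delta_j/\Omega_j)=-\rho_j\le-t'$, these points can be covered by $e^{((d-1)(t'-t)+o(1))U}$ balls of radius $e^{-t'U}$.

Finally, a ball of radius $e^{-U}$ contains $O(1)$ points of $q^{-1}\mathcal O$. Going through the cells in order, we obtain
$$\ell(\#\mathcal A_r(1))\le d-(1-2\sigma_0)=d-1+\tfrac23s.$$
This contradicts (8.5). $\square$

## 9. A refined question

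Theorem 1 concerns exponents. Schmidt [23] conjectured more precisely that, for every real $\xi$ which is not algebraic of degree at most $n$, the inequality
$$|\xi-\alpha|\le c(\xi,n)\,H(\alpha)^{-n-1} \tag{9.1}$$
has infinitely many solutions of degree at most $n$. Bugeaud and Evertse [5, Section 10] raised this question for algebraic $\xi$. It is natural to ask whether (9.1) holds in all large degrees outside a set of dimension zero.

Our argument does not decide this. Proposition 5.2 loses a factor $T^\varepsilon$ and involves a bounded number of polynomials, so it only detects deviations by a power of the height. The argument also needs infinitely many exceptional degrees, both in Proposition 7.3 and in Section 8. It leaves open whether the counterexamples to (1.1) in a single degree $n\ge3$ have dimension zero.
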